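# A self-bound symbiotic droplet supersolid in a binary dipolar-nondipolar Dy-Rb mixture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Symbiotic supersolids, in which untrapped nondipolar atoms adhere to a lattice of dipolar droplets, have been found numerically with the dipolar atoms trapped in all three directions. We prove, in the same mean-field model, that the in-plane trap is unnecessary. The nondipolar atoms mediate an attraction that overcomes the long-range dipolar repulsion between droplets. With only an axial trap on the dipolar atoms, there are self-bound ground states with arbitrarily many droplets. There are also zero-pressure supersolids on triangular, square and all other Bravais lattices. These states occur for some axial trap if and only if

$$a_1<a_{\rm dd}+\frac{(m_1+m_2)^2}{4m_1m_2}\frac{a_{12}^2}{a_2}.$$

Here $a_1,a_2>0$ and $a_{12}<0$ are the scattering lengths, $m_i$ the masses, and $a_{\rm dd}>0$ the dipolar length. The range includes weakly dipolar atoms, $a_1\ge a_{\rm dd}$, which alone have no self-bound state. We also determine the droplet size up to logarithms and bound the number of superfluid nondipolar atoms from below.

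## 1. Introduction

A supersolid combines a spontaneous density modulation with superfluid flow [1]. In a dipolar Bose-Einstein condensate (BEC) confined along the polarization direction $z$, the modulation can take the form of a lattice of droplets stabilized by the Lee-Huang-Yang (LHY) interaction [2,3]. These droplets repel one another, and a trap in the $x$-$y$ plane holds the lattice together. In trapped mixtures, one component can also induce a modulation in the other [4,5].

Adhikari [6] showed numerically that untrapped $^{87}$Rb atoms, attracted to fully trapped $^{164}$Dy atoms, form a symbiotic supersolid with up to seven overlapping droplets. He distinguished two types. In the first, $(a_1,a_{12})=(85,-20)a_0$, the Dy atoms form droplets on their own. In the second, $(95,-25)a_0$, they need the Rb atoms to do so. Here $a_0$ is the Bohr radius. Both types were obtained with $a_1<a_{\rm dd}$ and with an in-plane trap on Dy.

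Arrays without an in-plane trap have been found numerically in other systems. The closest work is that of Arazo et al. [7], where two antiparallel dipolar condensates cohere through their mutual dipolar attraction. That force is absent when one species is nondipolar. Other proposals use optical feedback [8] or microwave-shielded molecules [9].

On the rigorous side, Triay [10] and Luo and Stylianou [11] proved the existence of self-bound states of one dipolar species in free space. Lewin and Nam [12] proved the breaking of translation symmetry in a nonlocal Gross-Pitaevskii (GP) equation at high imposed density. We know of no earlier proof of multidroplet ground states in the dipolar LHY model, and no earlier demonstration of a self-bound dipolar-nondipolar lattice.

We remove the in-plane trap from the model of Ref. [6] and prove four results.

1. The inequality in the abstract is the exact threshold for self-binding (Theorem 1).
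2. A finite mixture has a ground state that binds every atom of both species, provided there is enough Rb (Theorem 2).
3. Every lattice shape supports a supersolid at zero pressure, with positive cohesive energy (Theorem 3).
4. For a weak axial trap these states consist of overlapping droplets, whose number grows in proportion to the number of Dy atoms (Theorem 4).

The mechanism is the slow decay of the Rb cloud at zero chemical potential. Such clouds, and condensate-mediated attraction, are known from impurity problems [13,14]. We show that the attraction beats the dipolar repulsion in the full nonlinear problem. Our compactness argument follows the scheme of Refs. [10,15], where Ref. [10] uses a head-to-tail attraction that the axial trap excludes here. Our spheroidal trial state and its logarithmic scaling are modeled on isolated ferromagnetic domains [16].

In Sec. 2 we describe the model. In Sec. 3 we prove the results and apply them to the Dy-Rb mixture. Section 4 gives a summary and the limitations.

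## 2. Mean-field model for a self-bound symbiotic supersolid

We set $\hbar=m_1=1$ and fix a unit of length. Let $u$ and $v$ be the Dy and Rb wave functions, with densities $n=u^2$ and $\nu=v^2$. Taking moduli does not raise the energy, so we assume $u,v\ge0$. With axial trap frequency $\omega>0$ and no radial trap, the energy of Ref. [6] is

$$E=\int\Big[\tfrac12|\nabla u|^2+\tfrac12(\omega^2z^2-\omega)n+\tfrac\kappa2|\nabla v|^2+\tfrac{g_1-g_d}2n^2+\tfrac{g_2}2\nu^2-bn\nu+\tfrac25\gamma n^{5/2}\Big]+\tfrac{3g_d}2D[n].\tag1$$

We have subtracted the zero-point energy, so that $E<0$ means self-binding. The couplings are

$$\kappa=\frac{m_1}{m_2},\quad g_1=4\pi a_1,\quad g_d=4\pi a_{\rm dd},\quad g_2=4\pi\kappa a_2,\quad b=2\pi(1+\kappa)|a_{12}|,$$

and $\gamma>0$ is the LHY coefficient. Admissible states have $u,zu,\nabla u,\nabla v\in L^2$ and $v\in L^4$. We write $\|\cdot\|$ for the $L^2$ norm and $\mathbf r=(\boldsymbol\rho,z)$.

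The nonlocal term is $D[n]=\langle n,Pn\rangle$, where $P$ multiplies the Fourier transform by $k_z^2/k^2$. Thus $0\le D[n]\le\|n\|^2$. Away from the origin the kernel of $P$ is $(1-3\cos^2\theta)/(4\pi r^3)$. For densities with supports a distance $\ell$ apart, this gives

$$|\langle n,Pn'\rangle|\le \ell^{-3}\textstyle\int n\int n'.\tag2$$

The stationary GP equations are

$$\hat h u\equiv\big[-\tfrac12\nabla^2+\tfrac12(\omega^2z^2-\omega)+U\big]u=\mu_1u,\tag3$$

$$-\tfrac\kappa2\nabla^2v+g_2v^3-bnv=\mu_2v,\tag4$$

with $U=(g_1-g_d)n+3g_dPn+\gamma n^{3/2}-b\nu$.

Define

$$\lambda=\frac b{g_2},\qquad A=g_d-g_1+\frac{b^2}{g_2},\qquad e(x)=\frac{25\max(x,0)^3}{216\gamma^2}.$$

The inequality in the abstract is $A>0$. Minimizing over $n$ gives $-\frac x2n^2+\frac25\gamma n^{5/2}\ge-e(x)n$. As for nondipolar droplets [17], the local quartic terms in (1) can be written as $-\frac A2n^2+\frac{g_2}2(\nu-\lambda n)^2$.

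For $A>0$, put $e_b=e(A)$, $n_0=(5A/6\gamma)^2$ and $s=\sqrt{n/n_0}$. The excess energy $X=E+(e_b+\omega/2)\int n$ is then a sum of nonnegative terms:

$$X=\int\Big[\tfrac12|\nabla u|^2+\tfrac\kappa2|\nabla v|^2+\tfrac12\omega^2z^2n+e_bn(1-s)^2(1+2s)+\tfrac{g_2}2(\nu-\lambda n)^2\Big]+\tfrac{3g_d}2D[n].\tag5$$

Below, $c$ and $C$ denote positive constants that may change from line to line. By (5), every state with $E\le0$ satisfies

$$\int\big(|\nabla u|^2+|\nabla v|^2+\omega^2z^2n+n^2+n^{5/2}+\nu^2\big)\le C\int n,\tag6$$

where $C$ depends only on the couplings and an upper bound for $\omega$.

For a finite mixture, define

$$I(N,M)=\inf\{E:\textstyle\int n\le N,\ \int\nu\le M\},\qquad I(N)=I(N,\infty).$$

The inequalities allow atoms to evaporate. A cutoff $\theta$ at radius $\ell$ satisfies $\|v\nabla\theta\|^2\le C\ell^{-1/2}\|\nu\|$, so compactly supported states approximate any admissible state in energy. Together with (2), this shows that

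$$I(N+N',M+M')\le I(N,M)+I(N',M'),\qquad \lim_{M\to\infty}I(N,M)=I(N).\tag7$$

For a lattice, fix any planar Bravais lattice $\Lambda$ with cell area one. For $d\Lambda$-periodic states, all integrals run over one cell times the $z$ axis. Let $I_d(N)$ be the infimum of $E$ over such states with $\int n=N$ and any amount of Rb. For periodic copies of a compactly supported density, Poisson summation identifies $D$ with the real-space lattice sum, which converges by (2). Equations (5) and (6) hold per cell.

The harmonic oscillator inequality and $D\ge0$ give, in both geometries,

$$E+b\textstyle\int n\nu\ge-e(g_d-g_1)\int n.\tag8$$

If a periodic $n$ is uniform in the plane, then $D[n]=\|n\|^2$, and so

$$E\ge-e(A-3g_d)\textstyle\int n.\tag9$$

Let $e_0=\max\{e(g_d-g_1),e(A-3g_d)\}$. Note that $e_0<e_b$ whenever $A>0$. Our existence results need only the binding condition

$$I(N)<-e_0N,\tag B$$

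which a single trial state can establish. By (7), if (B) holds for one $N$, it holds for all sufficiently large $N$.

## 3. Analytical Results

### 3.1. Threshold for self-binding

For $A>0$ and small $\omega$, set

$$L=\ln\frac1\omega,\qquad \delta=\omega^{1/2}L^{1/4},\qquad N_\omega=\frac{4\pi n_0}{3\omega\delta^{3/2}}=\frac{4\pi n_0}3\,\omega^{-7/4}L^{-3/8}.$$

**Theorem 1.** *(a) If $A\le0$, then for every $\omega$ every state with $u\ne0$ has $E>0$. Moreover, every nonuniform periodic state has higher energy than the state with its plane-averaged densities. The same holds for Dy alone if $a_1\ge a_{\rm dd}$.*

*(b) If $A>0$, there are $\omega_0,C_0>0$, depending only on the couplings, such that*

$$I(N,M)+(e_b+\omega/2)N\le C_0\delta N\tag{10}$$

*for all $\omega<\omega_0$, $N\ge N_\omega$ and $M\ge\lambda N$. Condition (B) holds for these $\omega$ and $N$.*

*Proof.* (a) The oscillator energy is nonnegative, the LHY term is positive, and all other terms are nonnegative after completing the square. The function $-\frac A2n^2+\frac25\gamma n^{5/2}+\frac{g_2}2(\nu-\lambda n)^2$ is strictly convex in $(n,\nu)$. The remaining terms are convex in the densities, including $\int|\nabla\sqrt n|^2$ [18]. Jensen's inequality, applied to in-plane translations, proves the claim. For Dy alone, set $b=0$ and $v=0$.

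(b) Let $\Omega$ be the spheroid with semiaxes $R=t/\delta$ in the plane and $Z=t\delta^{1/2}/\omega$ along $z$, where $1\le t\le2$. Fix a smooth $j\ge0$ supported in the unit ball with $\int j^2=1$. Take

$$n=n_0\,1_\Omega*j^2,\qquad \nu=\lambda n.$$

This state contains $t^3N_\omega$ Dy atoms.

By the Cauchy-Schwarz inequality, $|\nabla\sqrt n|^2\le n_0\|\nabla j\|^2$. The gradient terms and the double-well term in (5) vanish outside a layer of volume $C|\Omega|/R$ around $\partial\Omega$. They therefore contribute at most $C\delta$ per atom. The trap contributes at most $C\omega^2Z^2\le C\delta$ per atom.

Convolution with $j^2$ does not increase $D$. Hence $D[n]\le n_0^2\mathcal N|\Omega|$, where $\mathcal N$ is the classical demagnetizing factor

$$\mathcal N=\frac{1-\xi^2}{\xi^3}(\operatorname{artanh}\xi-\xi),\qquad \xi^2=1-\frac{R^2}{Z^2}.\tag{11}$$

Since $R^2/Z^2=\delta/L$, we have $\mathcal N\le C\delta$. Thus $X\le C\delta\int n$.

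Any $N\ge N_\omega$ is an integer multiple of $t^3N_\omega$ for some $t\in[1,2]$. Equation (7) now gives (10), and (B) follows from $e_0<e_b$ and $\delta\to0$. ∎

From now on $A>0$.

### 3.2. Attraction mediated by the nondipolar atoms

The first two lemmas apply to both finite and periodic states.

**Lemma 1.** *Suppose $\int n\le N$ and $E\le-(e_0+\sigma)N$ with $\sigma>0$. Then there is a unit ball, centered at $|z|\le 1+C/\omega$, in which $v\ge\tau\equiv\sqrt{\sigma/2b}$ on a set of volume at least $c$. The constants depend only on $\sigma$, the couplings, and an upper bound for $\omega$.*

*Proof.* By (8), $b\int n\nu\ge\sigma N$. On $S=\{v\ge\tau\}$, Hölder's inequality gives

$$\frac{\sigma N}{2b}\le\int_Sn\nu\le\Big(\int_Sn\Big)^{1/6}\Big(\int n^{5/2}\Big)^{1/3}\|\nu\|.$$

By (6), $\int_Sn\ge cN$. The trap term in (6) shows that this remains true after intersecting $S$ with $\{|z|\le C/\omega\}$.

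On a unit ball $B$, the Sobolev inequality gives $\int_{S\cap B}n\le C|S\cap B|^{2/3}\int_B(n+|\nabla u|^2)$. Integrating over the center of $B$ yields $cN\le CN\sup_B|S\cap B|^{2/3}$. ∎

**Lemma 2.** *Let $v>0$ be continuous and satisfy $-\frac\kappa2\nabla^2v+g_2v^3\ge0$ weakly on $\mathbb R^3$. Suppose $v\ge\tau$ on a set of volume $c_1$ in the unit ball around $\mathbf r_0$. Then, for each $p>1$,*

$$v(\mathbf r)\ge c\,(1+|\mathbf r-\mathbf r_0|)^{-p},\tag{12}$$

*where $c$ depends only on $\kappa,g_2,p,\tau,c_1$. In particular $\int_{\mathbb R^3}\nu=\infty$.*

*Proof.* Take $\mathbf r_0=0$. The function $\min(v,\tau)$ is a supersolution for $-\frac\kappa2\nabla^2+g_2\tau^2$. The weak Harnack inequality [19] gives $v\ge c_2$ on the unit ball.

Let $v_-=cr^{-p}$, with $c\le c_2$ and $c^2\le\kappa p(p-1)/2g_2$. For $r\ge1$,

$$\tfrac\kappa2\nabla^2v_-=\tfrac\kappa2p(p-1)c\,r^{-p-2}\ge g_2v_-^3.$$

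Thus $v_--v$ is subharmonic where it is positive. It is nonpositive at $r=1$ and in the limit $r\to\infty$. The maximum principle gives (12). Taking $p=5/4$ shows that $\nu$ is not integrable. ∎

The potentials $U$ and $g_2\nu-bn$ belong to $L^2$. In three dimensions, the local boundedness and Harnack theorems therefore apply to (3) and (4) [19]. Nonnegative finite-energy solutions are bounded and continuous, and each component is either zero or strictly positive. In the finite geometry they tend to zero at infinity.

**Lemma 3.** *Let $(u,v)$ attain $I(N,M)$, with $M\le\infty$ and $u\ne0$. Then $\mu_1<0$ and $\int n=N$. The $L^2$ norms of $u$, $zu$ and $\nabla u$ outside a ball decay exponentially with its radius. If also $v\neq0$ and $M<\infty$, then $\mu_2<0$ and $\int\nu=M$.*

*Proof.* The minimizer solves (3) and (4) with $\mu_i\le0$, and $\mu_i=0$ if the corresponding constraint is not saturated. If $v\ne0$ and $\mu_2=0$, Lemma 2 gives $\int\nu=\infty$. This proves the last statement.

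Suppose $\mu_1=0$. Let $\phi_0(z)$ be the normalized oscillator ground state. Put $\phi=\chi(\boldsymbol\rho/\ell)\phi_0(z)$, where $\chi$ is a smooth cutoff equal to one on the unit disc. The ground-state representation gives

$$\tfrac12\int u^2|\nabla(\phi/u)|^2\le\langle\phi,\hat h\phi\rangle=\tfrac12\int_{\mathbb R^2}|\nabla\chi|^2+\int U\phi^2.$$

The right side is bounded above independently of $\ell$. Indeed, $n$ and $n^{3/2}$ are integrable, and $|\langle\phi^2,Pn\rangle|\le CN\int|\widehat{\phi^2}|\,d\mathbf k$, which does not depend on $\ell$.

Letting $\ell\to\infty$ gives $\int_{|z|<1}|\nabla_{\boldsymbol\rho}\ln u|^2<\infty$. Let $F(t)$ be the mean of $\ln u$ over $\{\rho=t,\ |z|<1\}$. By Cauchy-Schwarz, $|F(t)-F(1)|\le C\sqrt{\ln t}$. Jensen's inequality then gives

$$\int n\ge c\int_1^\infty t\,e^{-2C\sqrt{\ln t}}\,dt=\infty,$$

a contradiction. Hence $\mu_1<0$.

Since $U\in L^2$, the essential spectrum of $\hat h$ starts at zero. Eigenfunctions below the essential spectrum decay exponentially in the energy norm, by Agmon's theorem [20]. ∎

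The next lemma is the source of cohesion.

**Lemma 4.** *Let $(u,v)$ attain $I(N)$, with $u,v\ne0$.*

*(a) If $(u',v')$ attains $I(N')$ with $u'\ne0$, then $I(N+N')<I(N)+I(N')$.*

*(b) For all sufficiently large $d$, $I_d(N)\le I(N)-cd^{-2}$.*

*Proof.* Here $\mu_2=0$, so (12) holds with $p=5/4$ for $v$, and for $v'$ unless $v'=0$.

(a) Translate the primed state by a distance $d$ in the plane. Cut off $u$ and $u'$ at distance $d/4$ from their centers, and add them. By Lemma 3 the cutoff error is exponentially small. By (2), the mutual dipolar energy is at most $Cd^{-3}$.

For the Rb wave function take $\max(v,v')$. The functional $G[v]=\int(\frac\kappa2|\nabla v|^2+\frac{g_2}2v^4)$ obeys

$$G[\max(v,v')]=G[v]+G[v']-G[\min(v,v')].$$

Each Dy cloud sees at least as much Rb as before, so the interspecies energy does not increase.

If $v'\ne0$, then $\min(v,v')\ge cd^{-5/4}$ on a ball of radius $d$. The energy gain is at least $cd^3d^{-5}=cd^{-2}$. If $v'=0$, the second Dy cloud gains at least $cd^{-5/2}$ from its overlap with $\nu$. In both cases the gain exceeds $Cd^{-3}$ for large $d$.

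(b) Let $\mathbf y_1$ be a shortest nonzero vector of $d\Lambda$. Cut off $u$ at radius $|\mathbf y_1|/4$, renormalize it, and repeat it periodically. The copies cost at most $C\sum_{\mathbf y\ne0}|\mathbf y|^{-3}\le Cd^{-3}$ per cell.

For Rb take $V=\sup_{\mathbf y\in d\Lambda}v(\cdot-\mathbf y)$. This is locally a finite maximum, because $v$ is positive and tends to zero. Pointwise,

$$|\nabla V|^2\le\sum_{\mathbf y}|\nabla v(\cdot-\mathbf y)|^2,\qquad V^4\le\sum_{\mathbf y}v(\cdot-\mathbf y)^4-\min\{v,v(\cdot-\mathbf y_1)\}^4.$$

Integrating over a cell gives $G[V]\le G[v]-cd^{-2}$. The interspecies energy again does not increase. ∎

### 3.3. Self-bound ground state of a finite mixture

**Theorem 2.** *Assume (B). There is $M_0<\infty$ such that, for every finite $M\ge M_0$, $I(N,M)$ is attained by a state with exactly $N$ Dy atoms and $M$ Rb atoms. It has $u,v>0$ and $\mu_1,\mu_2<0$. Every minimizing sequence has a subsequence that converges in $L^2$ to such a state after in-plane translations.*

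*Proof. Step 1: small clouds are unbound.* If $E\le0$ and $\int n\le N'$, then (6) gives

$$\sup_z\int n\,d\boldsymbol\rho\le\|u\|\|\partial_zu\|\le CN'.$$

The planar inequality $\int u^4\le C\int u^2\int|\nabla_{\boldsymbol\rho}u|^2$, integrated over $z$, gives $\|n\|^2\le CN'\|\nabla_{\boldsymbol\rho}u\|^2$. Therefore

$$E\ge\tfrac12\|\nabla_{\boldsymbol\rho}u\|^2-\tfrac A2\|n\|^2\ge(\tfrac12-CN')\|\nabla_{\boldsymbol\rho}u\|^2.$$

So there is $N_{\min}>0$ with $I(N',M)=0$ for all $N'\le N_{\min}$ and all $M$.

*Step 2: splitting.* Let $M\le\infty$ satisfy $I(N,M)<-e_0N$, and let $(u_j,v_j)$ be a minimizing sequence. Translate it so that the ball of Lemma 1 is centered on the $z$ axis. By (6), a subsequence converges weakly, locally in $L^2$, and almost everywhere to a state $(u,v)$ with $v\ne0$.

Write $\tilde u_j=u_j-u$ and $\tilde v_j=v_j-v$. Their squares tend weakly to zero in $L^2$, and hence $u\tilde u_j,v\tilde v_j\to0$ in $L^2$. The quartic terms are bounded quadratic forms in the densities, so they split. The quadratic terms split by weak convergence, and the LHY term by the Brezis-Lieb lemma [18]. Thus

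$$E[u_j,v_j]=E[u,v]+E[\tilde u_j,\tilde v_j]+o(1).$$

Put $N'=\int n$ and $M'=\int\nu$; if $M=\infty$, read both $M'$ and $M-M'$ as $\infty$. The remainders obey the constraints $N-N'$ and $M-M'$ up to $o(1)$. We enforce these exactly, at cost $o(1)$, by rescaling a component or deleting one whose norm tends to zero. With (7),

$$I(N,M)\ge E[u,v]+I(N-N',M-M')\ge I(N',M')+I(N-N',M-M')\ge I(N,M).\tag{13}$$

Hence $(u,v)$ attains $I(N',M')\le0$. Since $v\ne0$, this forces $u\ne0$.

If $I(N-N',M-M')=0$, then $(u,v)$ attains $I(N,M)$. Lemma 3 then gives $N'=N$ and, for finite $M$, all the conclusions of the theorem. It remains to exclude $I(N-N',M-M')<0$.

*Step 3: unlimited Rb.* Let $M=\infty$ and suppose $I(N-N')<0$. A minimizing sequence for $I(N-N')$ has $\int n^2\ge c$. By Lions' lemma [15], it keeps a fixed mass in some unit ball, which lies at bounded height by (6). After in-plane translations, the splitting in Step 2 yields a minimizer for some $N''>0$ with nonzero Dy component, and

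$$I(N)=I(N')+I(N'')+I(N-N'-N'').$$

By Lemma 4(a) and (7), the right side is strictly larger than $I(N)$, a contradiction. Thus $N'=N$ whenever $M=\infty$.

*Step 4: finite Rb number.* By (7), there is $\sigma>0$ with $I(N,M)<-(e_0+\sigma)N$ for all large $M$. Suppose the excluded case occurs along a sequence $M_k\to\infty$. Step 1 gives $N'_k\le N-N_{\min}$.

From the $k$th translated minimizing sequence, select a state with energy at most $I(N,M_k)+1/k$ and with at most $N'_k+1/k$ Dy atoms in $\{r<k\}$. These states form a minimizing sequence for $I(N)$, already centered as in Step 2. Its limit has at most $N-N_{\min}$ Dy atoms, contradicting Step 3. ∎

### 3.4. Symbiotic supersolid at zero pressure

Following Leggett [1], we define the number of superfluid Rb atoms per cell, for flow along an in-plane unit vector $\mathbf e$, by

$$M_s=\inf_{\vartheta\ \rm periodic}\int\nu\,|\mathbf e+\nabla\vartheta|^2.$$

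The Dy number $N_s$ is defined in the same way with $n$.

**Theorem 3.** *Assume (B), and let $\Lambda$ be any Bravais lattice.*

*(a) The function $d\mapsto I_d(N)$ attains its minimum at a finite $d_*>0$, and*

$$I_{d_*}(N)<I(N)=\lim_{d\to\infty}I_d(N).$$

*(b) Fix $\sigma>0$ with $I(N)\le-(e_0+\sigma)N$. For every $d$ with $I_d(N)\le-(e_0+\sigma)N$, including $d_*$, a minimizer exists. Every minimizer has $u,v>0$ and finitely many Rb atoms per cell. Both densities are nonuniform, and they have exactly the same in-plane periods. Moreover, $N_s>0$ and, for each $\varepsilon>0$,*

$$M_s\ge c\,d^2(1+d)^{-1-\varepsilon}.\tag{14}$$

*Here $c$ depends only on $\varepsilon,\sigma,\Lambda$, the couplings, and an upper bound for $\omega$.*

At $d_*$ the energy is stationary under in-plane dilation at fixed atom numbers, so the mean in-plane pressure vanishes. Pulling the cells apart costs $I(N)-I_{d_*}(N)>0$ per cell. By (14), the superfluid Rb number diverges as the lattice is stretched, so coherence does not rely on tunneling between droplets.

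*Proof.* (a) Steps 2 and 3 above provide a minimizer of $I(N)$ with $u,v\ne0$. Lemma 4(b) gives $I_d(N)<I(N)$ for large $d$.

If $E\le0$, Eq. (6) gives, for any $Z>0$,

$$N\le \frac{CN}{\omega^2Z^2}+(CZd^2N)^{1/2}.$$

Choosing $Z$ large shows that $d$ is bounded below.

Next we show that $\liminf_{d\to\infty}I_d(N)\ge I(N)$. Take a periodic state with $E\le0$, and fix a small $\eta>0$. Call the points whose lattice coordinates lie within $2\eta$ of the cell boundary the frame. By averaging over the position of the cell, we can arrange $\int_{\rm frame}(n+n^2)\le C\eta$. By (6) and Hölder's inequality, $\int_{|z|>d}(n+n^2)=o(1)$ as $d\to\infty$.

Choose a cutoff $0\le\theta\le1$ with $|\nabla\theta|\le C/(\eta d)$, equal to one outside the frame for $|z|<d$. Let it vanish in the outer half of the frame and for $|z|>2d$. Then

$$\|u\nabla\theta\|^2+\|v\nabla\theta\|^2\le C\eta^{-2}d^{-1/2},\qquad\|n1_{\{\theta<1\}}\|^2\le C\eta+o(1).$$

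Multiplying $u$ and $v$ by $\theta$ lowers the terms $z^2n$, $\nu^2$ and $n^{5/2}$. It raises the others by at most $C\eta^{1/2}+o(1)$. Keeping a single cell changes $D$ by at most $C(\eta d)^{-3}$. Hence $I(N)\le E+C\eta^{1/2}+o(1)$. Let $d\to\infty$ and then $\eta\to0$.

A minimizing sequence for $\inf_dI_d(N)$ therefore has $d$ in a compact subinterval of $(0,\infty)$. Rescale it to a fixed cell. The trap makes $u$ converge along a subsequence in $L^q$ for $2\le q<6$, while $\nu$ converges weakly in $L^2$. The rescaled $P$ depends continuously on $d$ in operator norm. Thus $\int n$, $\int n^2$, $\int n\nu$ and $D$ converge, and the remaining terms are lower semicontinuous. The limit is a minimizer. The same argument works at fixed $d$.

(b) By (8), $v\ne0$, so $u,v>0$. They solve (3) and (4) with $\mu_2=0$. By (9), $n$ is nonuniform.

Equation (4) expresses $n$ in terms of $v$, so every period of $\nu$ is a period of $n$. Conversely, for fixed $n$ the energy is strictly convex in $\nu$. Its minimizer is unique and inherits every period of $n$.

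To count the Rb atoms, test (4) with $w^2v$, where $w=\min(1+|z|,\ell)$. Since $\nabla v\cdot\nabla(w^2v)\ge-w'^2v^2$,

$$g_2\|w\nu\|^2\le\Big(b\|wn\|+\tfrac\kappa2\|w'^2/w\|\Big)\|w\nu\|.$$

The bracket is bounded as $\ell\to\infty$, because $n$ is bounded, $\int z^2n<\infty$, and $\|w'^2/w\|^2\le2d^2$. Hence $\int\nu\le\sqrt2\,d\,\|(1+|z|)\nu\|<\infty$.

Finally, at each height, $\int|\mathbf e+\nabla\vartheta|^2d\boldsymbol\rho\ge d^2$. Therefore

$$N_s\ge d^2\int\min_{\boldsymbol\rho}n\,dz>0,\qquad M_s\ge d^2\int\min_{\boldsymbol\rho}\nu\,dz.$$

Lemmas 1 and 2, with periodicity, give $\min_{\boldsymbol\rho}\nu\ge c(1+d+|z-z_0|)^{-2-\varepsilon}$ for some $z_0$. Integrating over $z$ gives (14). ∎

### 3.5. Formation of droplets

It remains to show that these states consist of droplets, and are not stripes or one large drop. For small $\omega$, $N\ge N_\omega$ and $M\ge\lambda N$, Eq. (10) shows that the ground states of Theorem 2 satisfy $X\le C_0\delta N$. So do the zero-pressure states of Theorem 3. This bound alone forces the droplet structure.

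**Theorem 4.** *Fix $0<\eta<1$ and let $\omega$ be sufficiently small. Consider any finite or periodic state with $\int n=N$ and $X\le2C_0\delta N$. Then*

$$\|\nu-\lambda n\|\le C\delta^{1/2}\|n\|.\tag{15}$$

*There are also a height $H=C\delta^{1/2}/\omega$ and disjoint connected open sets $\Omega_j\subset\mathbb R^2$ such that the droplets $\Omega_j\times[-H,H]$ have the following properties.*

1. *Together they contain at least a fraction $1-\eta$ of the Dy atoms.*
2. *Each contains a cylinder of radius $c/\delta$ and height $c\delta^{-3/2}$ with mean Dy density at least $n_0/4$.*
3. *Each has lateral diameter at most $CL^{3/2}/\delta\ll H$, and holds between $cN_\omega L^{-1/2}$ and $CN_\omega L$ Dy atoms.*
4. *Each has at most $CL^{3/2}$ others within lateral distance $H/2$.*

*The constants, and the required smallness of $\omega$, depend only on $\eta$ and the couplings.*

Up to logarithms, a droplet has radius $\omega^{-1/2}$, height $\omega^{-3/4}$, and $\omega^{-7/4}$ atoms. There are at least $cN/(N_\omega L)$ droplets, and by (15) the Rb density follows them.

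*Proof.* Equation (5) gives $\|\nu-\lambda n\|^2\le C\delta N$. Also $\frac A2\|n\|^2\ge-E\ge e_bN/2$. This proves (15).

*Step 1: most atoms lie in a filled cylinder.* Let $\chi$ equal $0$ where $s\le1/3$, equal $1$ where $s\ge2/3$, and be linear in $s$ in between. Pointwise,

$$(s^2-\chi)^2+|\nabla\chi|\le C\big[|\nabla s|^2+s^2(1-s)^2\big].$$

By (5), $\|n-n_0\chi\|^2+\int|\nabla\chi|\le C\delta N$. Since $0\le\chi\le1$, we have $\|\chi(\cdot+\mathbf a)-\chi\|^2\le|\mathbf a|\int|\nabla\chi|$. Therefore

$$\|n(\cdot+\mathbf a)-n\|^2\le C\delta N(1+|\mathbf a|).\tag{16}$$

Average (16) over $|\mathbf a|\le1/K$. By Parseval's identity, wave vectors with $k>K$ contribute at most $C\delta N(1+1/K)$ to $\|n\|^2$. For $k\le K$, we have $|e^{ik_zt}-1|^2\le t^2K^2k_z^2/k^2$. Using $D[n]\le C\delta N$ and choosing $K=|t|^{-2/3}$ gives

$$\|n(\cdot+t\hat{\mathbf z})-n\|^2\le C\delta N(1+|t|^{2/3}).\tag{17}$$

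For $0<\alpha<1$, let $\bar n(\mathbf r)$ be the mean of $n$ over the cylinder centered at $\mathbf r$ with radius $R=\alpha/\delta$ and half-height $\alpha\delta^{-3/2}$. Equations (16) and (17) give

$$\|\bar n-n\|^2\le C(\delta+\alpha^{2/3})N.$$

By (5), at most $C\delta N$ atoms lie where $n<n_0/2$. Where $n\ge n_0/2$ and $\bar n<n_0/4$, we have $n\le8(n-\bar n)^2/n_0$. So, for small $\alpha$ and $\omega$, all but $\eta N/2$ atoms lie where $\bar n\ge n_0/4$. The cylinder around such a point holds at least

$$N_-=\tfrac\pi2n_0\alpha^3\delta^{-7/2}=cN_\omega L^{-1/2}$$

atoms.

*Step 2: most atoms have sparse surroundings.* Put $H=\beta\delta^{1/2}/\omega$. By (5), at most $CN/\beta^2$ atoms have $|z|>H/2$.

Let $Q(\boldsymbol\rho)$ count the Dy atoms with $|z|<H$ within lateral distance $H$ of $\boldsymbol\rho$. Define

$$T=\{Q>N_+\},\qquad N_+=\beta'\delta H^3.$$

Every point of the $H$-neighborhood $T_H$ of $T$ has more than $N_+$ atoms within lateral distance $2H$. Integrating over these points gives $|T_H|\le4\pi H^2N/N_+$.

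Let $f(\boldsymbol\rho)=\max\{0,1-\operatorname{dist}(\boldsymbol\rho,T)/H\}$. Let $g(z)$ be odd, equal to $z$ on $[0,H]$, equal to $2H-z$ on $[H,2H]$, and zero beyond. Then $\|\nabla(fg)\|^2\le8H|T_H|$. The Cauchy-Schwarz inequality in Fourier space gives

$$\int_{T\times[-H,H]}n-\int_{|z|>H}n\le\int n\,\partial_z(fg)\le D[n]^{1/2}\|\nabla(fg)\|\le\frac{CN}{\sqrt{\beta'}}.$$

For large fixed $\beta$ and $\beta'$, all but $\eta N/2$ atoms therefore have $|z|\le H/2$ and $Q\le N_+$. With these choices $N_+=CN_\omega L$.

*Step 3: the droplets.* Call a point good if $\bar n\ge n_0/4$, $|z|\le H/2$ and $Q\le N_+$ there. Draw an open disc of radius $R$ around the projection of each good point. Let $\Omega_j$ be the connected components of the union of these discs.

For small $\omega$, the filled cylinders of good points lie in $|z|<H$. This proves properties 1 and 2, and each droplet holds at least $N_-$ atoms.

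Within lateral distance $H$ of a good point there can be at most $N_+/N_-\le CL^{3/2}$ disjoint discs of this family. Let $J=\lfloor N_+/N_-\rfloor+1$, and suppose a component reached distance $4JR$ from one of its good points. It would contain a disc meeting each circle of radius $4iR$ about that point, for $i=1,\dots,J$. These discs are disjoint, and $(4J+2)R<H$ for small $\omega$. This is a contradiction.

Each component thus has diameter at most $8JR$, and so it holds at most $N_+$ atoms. This proves property 3. Property 4 follows from the same count of discs. ∎

If $n$ were invariant along an in-plane line, the sets $\Omega_j$ would be unbounded. For small $\omega$, the zero-pressure states are therefore two-dimensional lattices. Since $\mathbf e\cdot\nabla n$ and $\mathbf e\cdot\nabla\nu$ do not vanish identically, $\vartheta=0$ is not optimal in the definitions of $N_s$ and $M_s$. Both superfluid fractions then lie strictly between zero and one, in every direction.

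A bounded component is disjoint from its lattice translates, so $d_*\ge c/\delta$. By (14), the superfluid Rb number per cell diverges as $\omega\to0$.

### 3.6. Three types of symbiotic supersolid in the Dy-Rb mixture

For $^{164}$Dy-$^{87}$Rb we take $a_{\rm dd}=130.8a_0$ and $a_2=109a_0$, as in Ref. [6]. The threshold becomes

$$a_1/a_0<130.8+0.01013\,(a_{12}/a_0)^2.$$

Both sets of scattering lengths in Ref. [6] satisfy it. For a sufficiently weak axial trap, both therefore give self-bound droplet supersolids.

The threshold also admits a third type, with $a_1\ge a_{\rm dd}$. By Theorem 1(a), Dy alone then has neither a self-bound state nor a modulated planar ground state, at any density or axial frequency. For $a_1=140a_0$, it suffices to take $a_{12}<-31a_0$.

Theorems 2 and 3 do not require a weak trap. We check (B) at the frequency $2\pi\times167$ Hz of Ref. [6], with length unit $0.607\ \mu$m, so that $\omega=1$. As there,

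$$\gamma=\tfrac{128}3\sqrt{\pi a_1^5}\;{\rm Re}\int_0^1\big[1+(3t^2-1)a_{\rm dd}/a_1\big]^{5/2}dt.$$

Take $n=n_p\exp(-\rho^2/w_\rho^2-z^2/w_z^2)$ and $\nu=\lambda n$. The Gaussian integrals give

$$\frac EN=(1+\kappa\lambda)\Big(\frac1{2w_\rho^2}+\frac1{4w_z^2}\Big)+\frac{w_z^2}4-\frac12-\frac{A-3g_d\mathcal N}{2^{5/2}}\,n_p+\Big(\frac25\Big)^{5/2}\gamma n_p^{3/2},$$

where $\mathcal N$ is given by (11) with $R/Z=w_\rho/w_z$. For $w_\rho=0.55$ and $w_z=3.3$, we have $\mathcal N=0.0432$. Minimizing over $n_p$ gives

$$E/N=1.676(1+\kappa\lambda)+2.223-0.0799\,(A-0.01858)^3/\gamma^2.$$

This closed formula yields the following values.

| $a_1/a_0$ | $a_{12}/a_0$ | $A$ | $10^3\gamma$ | $\lambda$ | $N$ | $E/N$ | $-e_0$ |
|---|---|---|---|---|---|---|---|
| 85 | −70 | 0.1045 | 1.721 | 0.491 | $1.9\times10^4$ | −11.7 | −4.9 |
| 95 | −70 | 0.0936 | 1.912 | 0.491 | $1.2\times10^4$ | −3.8 | −1.9 |
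| 140 | −110 | 0.1242 | 2.977 | 0.772 | $9.5\times10^3$ | −4.3 | 0 |

Each row satisfies (B), so Theorems 2 and 3 apply to it. The last row is of the third type.

The results also cover the geometry of Ref. [6] when the traps are weak. Let $\omega$ be small, $N\ge N_\omega$ and $\lambda N\le M<\infty$. Add a radial trap of frequency $\omega_\rho$ on Dy only. A minimizer with $\int n=N$ and $\int\nu\le M$ then exists by compactness.

The trial states of Theorem 1 have compact support, so for small $\omega_\rho$ this minimizer obeys $X\le2C_0\delta N$. Theorem 4 gives its droplets. Lemma 2 shows that it binds all $M$ Rb atoms, however large $M$ is.

As $\omega_\rho\to0$, these states form a minimizing sequence for $I(N,M)$. If $M\ge M_0$, Theorem 2 shows that they converge to a self-bound ground state, up to subsequences and translations. This suggests preparing the state by slowly lowering the radial trap.

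## 4. Summary and Discussion

We have proved that a symbiotic dipolar-nondipolar droplet supersolid needs neither an in-plane trap nor a strongly dipolar component. Self-binding occurs for some axial trap exactly when $A>0$. There are then finite ground states with arbitrarily many droplets, and zero-pressure supersolids on every Bravais lattice.

The remaining axial trap is needed to make a lattice energetically favorable. At $\omega=0$, any given periodic layer has $X/N>0$, whereas a single large, elongated spheroid has $X/N\to0$.

Our periodic states minimize the energy among states with the same lattice shape and Dy number per cell. We have not proved that they are stable against perturbations of longer period, that a cell holds only one droplet, or that large finite ground states become periodic. The constants $M_0$ and $\omega_0$ are not explicit. For the tabulated parameters we prove self-binding, modulation and superfluidity, but we do not exclude stripes.

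The theorems concern the model of Ref. [6], which omits gravity, three-body loss and interspecies LHY terms. The last two will matter quantitatively at the tabulated values of $|a_{12}|$.

The cohesion is also likely to be weak. A heuristic balance of the repulsion $a_{\rm dd}N^2/d^3$ against an attraction of order $1/(a_2d)$ suggests $d_*\sim N\sqrt{a_{\rm dd}a_2}$, which is tens of micrometers or more for $10^4$ atoms per droplet. We therefore expect a very small Dy superfluid fraction at zero pressure, with the coherence carried by the untrapped Rb atoms.
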